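# Short pulses of order-one amplitude in the two-dimensional Chaplygin gas: global existence and the sharp size of the incoming wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Xin and Yin proved global existence for the 2D irrotational Chaplygin gas with outgoing pulses of width $\delta$ and amplitude $\delta^{1-\varepsilon_0}$, for $\varepsilon_0<1/2$. We extend this to the full range $\varepsilon_0\le1$, which includes pulses of order-one amplitude. We also weaken the outgoing constraint: an incoming wave of amplitude $\kappa\delta^{1/2}$ is allowed. The exponent $1/2$ is sharp, since an incoming wave of amplitude $K\delta^{1/2}$, with $K$ large, can cause breakdown in finite time. Both results follow from a global stability theorem for large pulses, proved by commuting only with translations and the rotation.

## 1. Introduction

The velocity potential of an isentropic irrotational Chaplygin gas in $\mathbb R^2$ solves
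$$\partial_t\rho+\nabla\cdot(\rho\nabla\phi)=0,\qquad \rho=(1+2\partial_t\phi+|\nabla\phi|^2)^{-1/2}.\tag{1}$$
The velocity is $\nabla\phi$ and the sound speed is $c=1/\rho$. A *smooth solution* is a $C^\infty$ solution with $0<\rho<\infty$. We write $(r,\theta)$ for polar coordinates, $\Omega=\partial_\theta$, and $\partial=(\partial_t,\nabla)$.

Short pulse data are
$$\phi|_{t=1}=\delta^{2-\varepsilon_0}\phi_0\Big(\frac{r-1}\delta,\theta\Big),\qquad \partial_t\phi|_{t=1}=\delta^{1-\varepsilon_0}\phi_1\Big(\frac{r-1}\delta,\theta\Big),\tag{2}$$
where $\phi_0(s,\theta)$ and $\phi_1(s,\theta)$ are smooth and supported in $|s|\le1$. The *outgoing constraint* is
$$\phi_1+\partial_s\phi_0=O(\delta)\quad\text{with all derivatives.}\tag{3}$$

Equation (1) is closely related to the relativistic membrane equation
$$\partial_\alpha\big((1+q)^{-1/2}\partial^\alpha u\big)=0,\qquad q=-(\partial_tu)^2+|\nabla u|^2.\tag{4}$$

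### Previous results

- Ding, Xin and Yin [5] proved global existence for (1)–(3) when $0<\varepsilon_0<1/2$, with $|\partial\phi|\lesssim\delta^{1-\varepsilon_0}t^{-1/2}$ and $|\phi|\lesssim\delta^{3/2-\varepsilon_0}t^{1/2}$. To my knowledge this is the best result for this problem.
- In [6] they treated equations without quadratic terms that satisfy the $k$-th null condition, again under (3), for $\varepsilon_0<k/(k+1)$. For (4) this gives $\varepsilon_0<2/3$. In [7] they showed that this exponent is critical when the next null condition fails.
- Wang and Wei [15], following Miao, Pei and Yu [14], reached $\varepsilon_0=1$ for (4). They assume the stronger constraints $(\partial_t+\partial_r)^ku=O(\delta)$ at $t=1$, for all $k$ up to a high order.
- For small data, global existence under the null conditions in 2D is due to Alinhac [1] for compactly supported data; see also Lindblad [12]. For data in weighted spaces see Cai, Lei and Masmoudi [4] and Hou and Yin [9]. Related recent work in three dimensions is due to Gao and Yin [8] and Zhang and Zhou [17].

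### New results

**Theorem 1.** For every $M\ge2$ there are $\kappa,C>0$ with the following property. Let $0<\delta\le\kappa$. Let $F(s,\theta)$ and $P(s,\theta)$ be smooth functions supported in $|s|\le1$, possibly depending on $\delta$, with
$$\lambda:=\|F\|_{C^{12}}\le M,\qquad \partial_sF\le1-1/M,\tag{5}$$
and $\mu:=\|P\|_{C^9}\le\kappa\delta^{1/2}$. Then (1) with the data
$$\phi|_{t=1}=\delta F\Big(\frac{r-1}\delta,\theta\Big),\qquad\partial_t\phi|_{t=1}=(-\partial_sF+P)\Big(\frac{r-1}\delta,\theta\Big)$$
has a smooth solution on $[1,\infty)\times\mathbb R^2$, and
$$C^{-1}\le\rho\le C,\qquad|\partial\phi|\le C(\lambda+\mu\delta^{-1/2})t^{-1/2},\qquad|\phi|\le C(\lambda\delta+\mu)t^{1/2}.$$

The restriction $\partial_sF<1$ cannot be dropped. For radial $F$ and $P=0$ the initial density is $|1-\partial_sF|^{-1}$, which is finite everywhere only if $\partial_sF<1$. For the same reason, the range of $\varepsilon_0$ cannot be extended beyond $1$.

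**Theorem 2.** Fix smooth $\phi_0,\phi_1$ supported in $|s|\le1$, with $\phi_1+\partial_s\phi_0$ positive somewhere. There is $K$ such that, whenever $K\delta^{1/2}\le\lambda\le1/K$, equation (1) has no smooth solution on $[1,3]\times\mathbb R^2$ with
$$\phi|_{t=1}=\lambda\delta\,\phi_0\Big(\frac{r-1}\delta,\theta\Big),\qquad\partial_t\phi|_{t=1}=\lambda\,\phi_1\Big(\frac{r-1}\delta,\theta\Big).$$

Thus the condition $\mu\le\kappa\delta^{1/2}$ in Theorem 1 is sharp up to the constant. The proof shows that the density reaches zero in the focusing wave, unless the solution has already broken down.

Take $F=\delta^{1-\varepsilon_0}\phi_0$ and $P=\delta^{1-\varepsilon_0}(\phi_1+\partial_s\phi_0)$ in Theorem 1, and $\lambda=\delta^{1-\varepsilon_0}$ in Theorem 2. This gives the following.

**Corollary 3.** Consider (1)–(2) with $\delta$ sufficiently small.

(a) Assume (3). The solution is global for every $\varepsilon_0<1$, and also for $\varepsilon_0=1$ if $\max\partial_s\phi_0<1$. It satisfies $|\partial\phi|\lesssim\delta^{1-\varepsilon_0}t^{-1/2}$ and $|\phi|\lesssim\delta^{2-\varepsilon_0}t^{1/2}$.

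(b) Without (3), the solution is global for every $\varepsilon_0<1/2$. It is global for $\varepsilon_0=1/2$ if $\|\phi_1+\partial_s\phi_0\|_{C^9}$ is below an absolute constant.

(c) If $1/2<\varepsilon_0<1$, the profiles are independent of $\delta$, and $\phi_1+\partial_s\phi_0$ is positive somewhere, then the solution breaks down in finite time.

We do not decide the case $\varepsilon_0>1/2$ in which $\phi_1+\partial_s\phi_0$ is a fixed nonzero function that is everywhere nonpositive.

The perturbation of the pulse need not itself be a pulse, nor be localized. Put
$$\|f\|_{\mathcal H^k}=\sum_{|\alpha|+j\le k}\|\nabla^\alpha\Omega^jf\|_{L^2(\mathbb R^2)}.$$
The next two theorems use variables in which the pulse has width of order one and radius $R=1/\delta$.

**Theorem 4.** For every $M\ge2$ there are $\kappa,C>0$ with the following property. Let $F$ be smooth, supported in $|s|\le1$, and satisfy (5). Let $R\ge1/\kappa$, and let $f,g$ be smooth with $\|f\|_{\mathcal H^{10}}+\|g\|_{\mathcal H^9}\le\kappa$. Then (1) with
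$$\phi|_{t=R}=F(r-R,\theta)+f,\qquad\partial_t\phi|_{t=R}=-\partial_sF(r-R,\theta)+g$$
has a smooth solution for all $t\ge R$, with $C^{-1}\le\rho\le C$ and $|\partial\phi|\le C$.

For $F=0$ this is a small data theorem with angular regularity but no radial weights.

**Theorem 5.** For every $M\ge2$ there are $\kappa,C>0$ with the following property. Let $U(s,\theta)$ be smooth and supported in $|s|\le M$, with $\lambda:=\|U\|_{C^8}\le M$. Let $t_0\ge R\ge1/\kappa$, and set
$$\bar u=(R/r)^{1/2}U(r-t,\theta).$$
Prescribe smooth compactly supported data for $u=\bar u+w$ at time $t_0$, with $\epsilon:=\|\partial w(t_0)\|_{\mathcal H^6}\le\kappa$. Put $\epsilon_1=\epsilon+\lambda R^{-1/2}$. Then (4) has a smooth solution on $[R,\infty)\times\mathbb R^2$, with $|q|\le1/2$ and
$$\|\partial w(t)\|_{\mathcal H^6}+\|\langle r\rangle^{1/2}\partial w(t)\|_{L^\infty}\le C\epsilon_1 .\tag{6}$$
If $t_0=R$ and the data are supported in $r\le3R$, then also
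$$|\partial w|\le C\epsilon_1(R/t)^{1/2}.\tag{7}$$

After rescaling, Theorem 5 extends the membrane result of [6] from $\varepsilon_0<2/3$ to $\varepsilon_0\le1$. In two dimensions it also removes the higher-order constraints of [15].

### Method

We pass from (1) to (4) by the light-cone correspondence of Bordemann and Hoppe [3]. For (4) we include the commutator terms in the energy current. Every nonlinear error is then a product of at least two null forms.

Inside the pulse, these errors are absorbed by Alinhac's ghost weight [1] with a large constant. The multiplier is a variant of one in [15]. Outside the pulse we prove a bilinear estimate, using ghost weights built from the solution along both families of light cones. Physical-space bilinear estimates in a related spirit appear in [16, 17]. The combination of local energy decay with translations and rotations follows Keel, Smith and Sogge [10].

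We use the standard local theory of quasilinear hyperbolic equations without further comment [2, 13]. This means local existence, uniqueness in domains of dependence, and continuation while the equation is uniformly hyperbolic and the first and second derivatives are bounded. The characteristic metric of (4) is $\eta+du\otimes du$, where $\eta=\operatorname{diag}(-1,1,1)$. Hence the propagation speed for (4) is at most $1$.

## 2. Proof of Theorem 5

Implicit constants in this section depend only on $M$.

### 2.1 Notation and bootstrap assumption

Set $L=\partial_t+\partial_r$, $\underline L=\partial_t-\partial_r$ and $\Theta=r^{-1}\Omega$. Define
$$G(f)=|Lf|+|\Theta f|,\qquad\underline G(f)=|\underline Lf|+|\Theta f|.$$
Let $\operatorname{grad}f=(-\partial_tf,\nabla f)$, let $\operatorname{Div}$ be the spacetime divergence, and let $\Box=\operatorname{Div}\operatorname{grad}$. The null form
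$$Q(f,g)=\partial^\alpha f\,\partial_\alpha g=-\tfrac12(Lf\,\underline Lg+\underline Lf\,Lg)+\Theta f\,\Theta g$$
satisfies $|Q(f,g)|\le G(f)\underline G(g)+\underline G(f)G(g)$. Equation (4) reads $\operatorname{Div}V(u)=0$, where
$$V(u)=H(q)\operatorname{grad}u,\qquad H(q)=(1+q)^{-1/2},\qquad q=Q(u,u).$$

Let $S=t\partial_t+r\partial_r$. We commute with $Z\in\{\partial_t,\partial_1,\partial_2,\Omega,\sigma S\}$. Here $\sigma=0$, except under the hypotheses of (7), where $\sigma=1/R$. Put $\hat Z=\sigma(S-1)$ if $Z=\sigma S$, and $\hat Z=Z$ otherwise. For a word $a$ of length $|a|$, write $f_a=\hat Z^af$. Define
$$W_k=\sum_{|a|\le k}|\partial w_a|,\qquad G_k=\sum_{|a|\le k}G(w_a),\qquad\underline G_k=\sum_{|a|\le k}\underline G(w_a),$$
$$\mathcal N=G_3\underline G_6+\underline G_3G_6 .$$
Sobolev's inequality in $(r,\theta)$, and on unit balls when $r\le2$, gives
$$\langle r\rangle^{1/2}W_k(t,x)\lesssim\|W_{k+2}(t)\|_{L^2(\{||y|-r|\le1\})}.\tag{8}$$

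Let $\ell=M+1$ and $\Sigma=\{|r-t|\le\ell\}$. On $\Sigma$ we have $r\simeq t\ge R$. Direct computation gives
$$\Box\bar u=R^{1/2}r^{-5/2}\big(\tfrac14U+U_{\theta\theta}\big),\qquad \bar q:=Q(\bar u,\bar u)=\frac R{r^2}\Big(-UU_s+\frac{U^2/4+U_\theta^2}{r}\Big),$$
and $\operatorname{Div}V(\bar u)=H(\bar q)\Box\bar u+H'(\bar q)Q(\bar q,\bar u)$.

In the coordinates $(s,r,\theta)$ with $s=r-t$, we have $L=\partial_r$. Each $Z$ is a combination of $\partial_s$, $r\partial_r$ and $\partial_\theta$, with coefficients that are bounded on $\Sigma$ together with all such derivatives. Therefore
$$\begin{aligned}&|\partial\bar u_a|\lesssim1_\Sigma,\qquad G(\bar u_a)\lesssim r^{-1}1_\Sigma&&(|a|\le7),\\&|Z^a\operatorname{Div}V(\bar u)|\lesssim\lambda R^{1/2}r^{-5/2}1_\Sigma&&(|a|\le6).\end{aligned}\tag{9}$$

At the initial time,
$$\|W_6(t_0)\|_{L^2}\lesssim\epsilon_1.\tag{10}$$
To see this, solve (4) for $\partial_t^2u$ and subtract the corresponding equation for $\bar u$. This expresses $\partial_t^2w$ as a combination of $\partial\nabla w$, $\partial w$ and $\operatorname{Div}V(\bar u)$. Induction on the number of time derivatives, with (9) and Sobolev's inequality, gives (10) for $\sigma=0$. Under the hypotheses of (7), the coefficients of $\sigma S$ and their $Z$-derivatives are bounded on the support of the data, so (10) holds in that case too.

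Let $u$ be a smooth solution on $I\times\mathbb R^2$, where $t_0\in I=[t_1,t_2]\subset[R,\infty)$. It has compact support in $x$. All double integrals are taken over $t\in I$ with the measure $dx\,dt$. Set
$$\mathcal E=\sup_{t\in I}\|W_6(t)\|_{L^2}^2+\iint_\Sigma G_6^2,\qquad\mathcal B=\iint\langle r\rangle^{1/2}\mathcal N^2 .$$
We shall prove that, if $\epsilon_*$ and $1/R$ are small in terms of $M$, then
$$\mathcal E+\mathcal B\le\epsilon_*^2\quad\Longrightarrow\quad\mathcal E+\mathcal B\lesssim\epsilon_1^2.\tag{11}$$

Assume the left side of (11). By (8), $W_4\lesssim\epsilon_*\langle r\rangle^{-1/2}$. Put
$$\gamma=G_3+r^{-1}1_\Sigma,\qquad\Xi=\mathcal N+W_3G_6+r^{-1}1_\Sigma W_6,\qquad\mathcal R=\mathcal N^2+r^{-2}1_\Sigma W_6^2 .$$
Since $W_6\simeq G_6+\underline G_6$, we have
$$\gamma W_6\lesssim\Xi\lesssim(\epsilon_*+R^{-1})W_6,\qquad\Xi^2\lesssim\mathcal R+\epsilon_*^2G_6^2.\tag{12}$$

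For $0\le\nu\le1$, let $u^\nu=\bar u+\nu w$ and $q^\nu=Q(u^\nu,u^\nu)$. Then $|\partial u^\nu|\lesssim1$ and $G(u^\nu)+|q^\nu|\lesssim\gamma$. In particular $|q^\nu|\le1/2$.

Given (10) and (11), the continuity method yields existence on $[R,\infty)$ and the bound (6).

### 2.2 The commuted equation

For a vector field $V$, let $\mathcal L_ZV=[Z,V]$, except that $\mathcal L_{\sigma S}V=\sigma([S,V]+V)$. Then
$$\mathcal L_Z(h\operatorname{grad}f)=(Zh)\operatorname{grad}f+h\operatorname{grad}\hat Zf,\qquad ZQ(f,g)=Q(\hat Zf,g)+Q(f,\hat Zg).$$
Also $\operatorname{Div}\mathcal L_ZV=Z\operatorname{Div}V$, with an extra term $\sigma\operatorname{Div}V$ when $Z=\sigma S$. The linearization of $V$ is
$$A(u)^{\alpha\beta}=H(q)\eta^{\alpha\beta}-H(q)^3\partial^\alpha u\,\partial^\beta u .$$

For $|a|\ge1$, the Leibniz rule gives $\mathcal L^aV(u)=A(u)du_a+\Pi_a(u)$. Here $\Pi_a(u)$ is a linear combination of terms
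$$H^{(j)}(q)\,Q(f_1,f_2)\cdots Q(f_{2j-1},f_{2j})\operatorname{grad}f_0,\qquad j\ge1,\tag{13}$$
with $f_i=u_{b_i}$, $|b_i|<|a|$ and $\sum|b_i|=|a|$. Hence, for $1\le|a|\le6$,
$$V_a:=\mathcal L^a\big(V(u)-V(\bar u)\big)=A_a\,dw_a+Y_a,$$
$$A_a=A(u),\qquad Y_a=\int_0^1\frac d{d\nu}\big[A(u^\nu)d\bar u_a+\Pi_a(u^\nu)\big]d\nu .$$
For the empty word the first formula holds with $A_a=\int_0^1A(u^\nu)d\nu$ and $Y_a=0$. By (9),
$$|\operatorname{Div}V_a|\lesssim\lambda R^{1/2}r^{-5/2}1_\Sigma.\tag{14}$$

Expand $u^\nu=\bar u+\nu w$. The integrand of $Y_a$ becomes a combination of terms (13), with $q^\nu$ in place of $q$, in which:

- each entry $f_i$ is either $\bar u_b$ with $|b|\le|a|$, or $w_b$ with $|b|\le|a|-1$;
- at least one entry is of the second kind;
- the total length of the words is at most $|a|$.

**Lemma 6.** Let $|a|\le6$ and $z=w_a$, and put $G_{-1}=0$. Then
$$|Y_a|\lesssim\mathcal N+1_\Sigma(G_{|a|-1}+\Xi),\tag{15}$$
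$$|(\partial_\beta A_a)(dz,dz)|+|(\partial_\beta Y_a)\cdot dz|\lesssim\mathcal R+1_\Sigma G_6^2 .\tag{16}$$
Outside $\Sigma$, for $|b|\le5$,
$$|\Box w_b|\lesssim W_3\,\mathcal N.\tag{17}$$

*Proof.* Call the functions $\bar u_c$ with $|c|\le7$, and $w_c$ with $|c|\le3$, *tame*. Their gradients are bounded. Let $f,f'$ be tame, $|b|\le k\le6$ and $|b'|\le6$. By (9),

(i) $|Q(f,f')|\lesssim G_3\underline G_3+\gamma1_\Sigma$;

(ii) $|Q(f,w_b)|\lesssim\mathcal N+1_\Sigma(G_k+\Xi)$;

(iii) $|Q(w_b,w_{b'})|\lesssim G_6\underline G_6$.

The definition of $\mathcal N$ gives

(iv) $G_3\underline G_3W_6\lesssim W_3\mathcal N$ and $G_3\underline G_3G_6\underline G_6\le\mathcal N^2$.

In a term of $Y_a$, mark a $w$-entry of greatest length. All other entries are tame. If the marked entry lies in a factor $Q$, use (ii) with $k=|a|-1$. If it is $f_0$, use (i), (iv) and (12). This proves (15).

Each term on the left of (16) is a bounded function times a product of *at least two* factors $Q$, possibly integrated in $\nu$. In $(\partial_\beta A_a)(dz,dz)$, mark the two entries $z$. In $(\partial_\beta Y_a)\cdot dz$, mark $z$ and a longest $w$-entry coming from $\partial_\beta Y_a$. That entry has length at most $6$. The total length in $\partial_\beta Y_a$ is at most $7$, so all unmarked entries are tame.

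If the marked entries lie in different factors, use (ii) twice. If they lie in the same factor, use (iii) for that factor and (i) for another, then (iv) and (12). Both cases give the bound $\mathcal N^2+1_\Sigma(G_6^2+\Xi^2)$. By (12), this proves (16).

Outside $\Sigma$ we have $u=w$ and $\operatorname{Div}\mathcal L^bV(w)=0$. Thus $H(q)\Box w_b$ is a sum of terms, each a bounded function times at least one factor $Q(w_c,w_{c'})$ and one factor $\partial w_d$. The total length is at most $6$, so at most one entry is not tame. Now (i), (ii) and (iv) give (17). ∎

### 2.3 The energy current

Let $\xi=d(t-r)$ and $\underline\xi=d(t+r)$. For a vector field $J$ we have $2J^0=\xi(J)+\underline\xi(J)$.

**Lemma 7.** There are a smooth vector field $J$, compactly supported in $x$, and constants $c_0,C>0$ depending only on $M$, such that $J^0\simeq W_6^2$ and
$$\xi(J)\ge c_0G_6^2-C\mathcal R,\qquad\underline\xi(J)\ge c_0\underline G_6^2-C\mathcal R-C1_\Sigma G_6^2,\tag{18}$$
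$$|\operatorname{Div}J|\le C\big(1_\Sigma G_6^2+\mathcal R+\lambda R^{1/2}r^{-5/2}1_\Sigma W_6\big).\tag{19}$$

*Proof.* Fix a smooth function $\chi(s)\ge0$, supported in $|s|\le\ell$ and equal to $\ell^2$ on $|s|\le M$. Set
$$X=\partial_t+\chi(r-t)L=\tfrac12(\underline L+nL),\qquad n=1+2\chi .$$
For $z=w_a$ with $|a|\le6$, define
$$\Lambda_a=\tfrac12A_a(dz,dz)+Y_a\cdot dz,\qquad J_a=\Lambda_aX-(Xz)V_a .$$
Write $J_a=J_a'+J_a''$, where $J_a''=(Y_a\cdot dz)X-(Xz)Y_a$.

*The principal part.* Since $J'_a$ is linear in $A_a$, it suffices to consider $A_a=A(u^\nu)$. Put $\beta=-\frac12\underline Lu^\nu$. Then $\operatorname{grad}u^\nu=\beta L+O(\gamma)$, and
$$A(u^\nu)=\eta^{-1}-\beta^2L\otimes L+O(\gamma).\tag{20}$$
We have $|\beta|\le\ell$ where $|r-t|\le M$, and $|\beta|\le1/2$ elsewhere. Thus $n-\beta^2\ge3/4$ everywhere.

If the $O(\gamma)$ term in (20) is omitted, direct computation gives
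$$2\xi(J'_a)=(n-\beta^2)(Lz)^2+(\Theta z)^2,$$
$$2\underline\xi(J'_a)=(\underline Lz+\beta^2Lz)^2+\beta^2(n-\beta^2)(Lz)^2+n(\Theta z)^2 .$$
The omitted term changes the coefficients of these quadratic forms in $(Lz,\underline Lz,\Theta z)$ by $O(\gamma)$. Moreover, the exact coefficient of $(\underline Lz)^2$ in $\xi(J'_a)$ is
$$-\tfrac18A(u^\nu)(\xi,\xi)=\tfrac18H(q^\nu)^3(Lu^\nu)^2=O(\gamma^2).$$
Since $\gamma$ is small, it follows that $(J_a')^0\simeq|\partial z|^2$. By (12) it also follows that, for some $c_1>0$,
$$c_1G(z)^2-C\Xi^2\le\xi(J_a')\le CG(z)^2+C\Xi^2 .$$

*The lower-order part.* The expression $\xi(J_a'')$ is linear in $dz$ and vanishes when $dz$ is a multiple of $\xi$. Hence $|\xi(J_a'')|\lesssim|Y_a|G(z)$. Also $|J''_a|\lesssim|Y_a||\partial z|$. By (15) and Young's inequality, for some $c_2>0$,
$$\xi(J_a)\ge c_2G(w_a)^2-CG_{|a|-1}^2-C\Xi^2,\qquad J_a^0\ge c_2|\partial w_a|^2-CG_{|a|-1}^2-C\Xi^2 .$$

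Set $J=\sum_{|a|\le6}\tau^{|a|}J_a$. Choose $\tau=\tau(M)>0$ small enough to absorb the terms $G_{|a|-1}^2$. Then take $\epsilon_*$ and $1/R$ small and use (12). We obtain $J^0\simeq W_6^2$, the first inequality in (18), and $\xi(J)\lesssim G_6^2+\mathcal R$.

On $\Sigma$, the second inequality in (18) follows from $\underline\xi(J)=2J^0-\xi(J)$. Outside $\Sigma$ we have $\bar u=0$, $X=\partial_t$ and $|Y_a|\lesssim\mathcal N$. There it follows from the same argument as the first inequality, with $L$ and $\underline L$ exchanged. This exchange leaves $\mathcal N$ unchanged.

*The divergence.* The second derivatives of $z$ cancel. With $X$ acting on Cartesian components, we find
$$\begin{aligned}\operatorname{Div}J_a={}&\tfrac12(XA_a)(dz,dz)+(XY_a)\cdot dz-(Xz)\operatorname{Div}V_a\\&+\chi'\,\xi(V_a)\,Lz+\frac\chi r\big(\Lambda_a-V_a^\Theta\,\Theta z\big),\end{aligned}$$
where $V_a^\Theta$ is the component of $V_a$ along $\Theta$.

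The first line is bounded by (14) and (16). The second line is supported in $\Sigma$. There, (20), (15) and (12) give
$$|\xi(V_a)|\lesssim G_6+\Xi,\qquad|\Lambda_a|\lesssim(G_6+\Xi)W_6,\qquad|V_a|\lesssim W_6 .$$
Since $r^{-1}W_6\le\Xi$ on $\Sigma$, the second line is $O(1_\Sigma(G_6^2+\Xi^2))$. This proves (19). ∎

For a bounded Lipschitz function $h$ and times $t'<t''$ in $I$, the divergence theorem gives
$$\Big[\int hJ^0dx\Big]_{t'}^{t''}=\int_{t'}^{t''}\!\!\int\big(h\operatorname{Div}J+dh(J)\big)dx\,dt.\tag{21}$$

### 2.4 The energy estimate

In (21) take
$$h=\exp\Big(\pm K_0\int_0^{r-t}1_{[-\ell,\ell]}(s)\,ds\Big).$$
Use the upper sign on intervals $[t_0,t]$ and the lower sign on intervals $[t,t_0]$. Then $dh(J)=\mp K_01_\Sigma h\,\xi(J)$.

Choose $K_0=2C/c_0$, with the constants of Lemma 7. By (18), this term absorbs the term $Ch1_\Sigma G_6^2$ coming from (19). The weight $h$ is bounded above and below in terms of $M$. Since $r\simeq t$ on $\Sigma$,
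$$\iint\mathcal R\lesssim\mathcal B+R^{-1}\mathcal E,\qquad\iint_\Sigma\lambda R^{1/2}r^{-5/2}W_6\lesssim\lambda R^{1/2}\mathcal E^{1/2}\int_R^\infty t^{-2}dt\le\epsilon_1\mathcal E^{1/2}.$$
Together with (10), this gives $\mathcal E\lesssim\epsilon_1^2+\mathcal B+R^{-1}\mathcal E+\epsilon_1\mathcal E^{1/2}$. For large $R$ we conclude that
$$\mathcal E+\iint\big(\mathcal R+|\operatorname{Div}J|\big)\lesssim\epsilon_1^2+\mathcal B.\tag{22}$$

### 2.5 Local energy decay

For any $t'\in I$, the flat wave operator satisfies the classical estimate
$$\|\langle r\rangle^{-3/4}\partial z\|_{L^2(I\times\mathbb R^2)}\lesssim\|\partial z(t')\|_{L^2}+\|\Box z\|_{L^1(I;L^2)}.\tag{23}$$
We recall the proof. By Duhamel's formula it suffices to bound $\langle r\rangle^{-3/4}e^{\pm it|D|}f$ in $L^2_{t,x}$ by $\|f\|_{L^2}$. Split $\hat f(k)$ into four sectors, and consider the sector $k_1\ge|k|/\sqrt2$. The change of variable $k_1\mapsto|k|$ has Jacobian comparable to $1$. Plancherel's theorem in $(t,x_2)$ therefore gives
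$$\sup_{x_1}\|e^{\pm it|D|}f\|_{L^2_{t,x_2}}\lesssim\|f\|_{L^2}.$$
Since $\langle r\rangle^{-3/2}\le\langle x_1\rangle^{-3/2}$, and the latter is integrable in $x_1$, (23) follows.

Set
$$\mathcal A=\iint\langle r\rangle^{-3/2}W_5^2,\qquad\mathcal D=\sum_{|b|\le5}\|1_{\Sigma^c}\Box w_b\|_{L^1(I;L^2)}.$$
By (8),
$$\int_I\|\langle r\rangle^{-1/4}W_3\|_{L^\infty}^2dt\lesssim\mathcal A.\tag{24}$$
Thus (17) and Hölder's inequality give $\mathcal D^2\lesssim\mathcal A\mathcal B$.

We estimate $\mathcal A$ in three regions.

- The contribution of $\Sigma$ is at most $C\mathcal E\int_R^\infty t^{-3/2}dt\lesssim\mathcal E$.
- In $\{r>t+\ell\}$, the function $w_b$ agrees with the solution of $\Box z=1_{\Sigma^c}\Box w_b$ that has the data of $w_b$ at time $t_1$. This holds because backward light cones from this region miss $\Sigma$.
- In $\{r<t-\ell\}$, the function $w_b$ agrees with the solution of the same equation that has the data of $w_b$ at the *final* time $t_2$. This holds because forward light cones from this region miss $\Sigma$.

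By (23), $\mathcal A\lesssim\mathcal E+\mathcal D^2\lesssim\mathcal E+\mathcal A\mathcal B$. Since $\mathcal B\le\epsilon_*^2$, we get
$$\mathcal A+\mathcal D^2\lesssim\mathcal E.\tag{25}$$

### 2.6 The bilinear estimate

Define
$$m_+(s)=\sup_{r-t=s}r^{1/2}\underline G_3^2,\qquad m_-(s)=\sup_{r+t=s}r^{1/2}G_3^2 .$$
The suprema are over points with $t\in I$ and $r\ge2$, and an empty supremum is $0$. These functions are upper semicontinuous. We claim that
$$\|m_\pm\|_{L^\infty(\mathbb R)}+\|m_\pm\|_{L^1(\mathbb R)}\lesssim\mathcal E.\tag{26}$$

The $L^\infty$ bound follows from (8). For the $L^1$ bound, set
$$g_+(t,r)=r^{1/2}\sum_{|b|\le4}\int\big((\underline Lw_b)^2+(\Theta w_b)^2\big)d\theta ,$$
and define $g_-$ in the same way with $L$ in place of $\underline L$. The field $\Omega$ commutes with $L$, $\underline L$ and $\Theta$. Sobolev's inequality on the circle therefore gives $r^{1/2}\underline G_3^2\lesssim g_+$ and $r^{1/2}G_3^2\lesssim g_-$.

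We use the identities
$$L\underline Lf=\underline LLf=-\Box f+r^{-1}(\partial_rf+\Theta\Omega f),$$
$$L\Theta f=r^{-1}(L\Omega f-\Theta f),\qquad\underline L\Theta f=r^{-1}(\underline L\Omega f+\Theta f).$$
For $r\ge2$ they give
$$|Lg_+|+|\underline Lg_-|\lesssim\int\Big(r^{-3/2}W_5^2+W_5\sum_{|b|\le4}|\Box w_b|\Big)r\,d\theta.\tag{27}$$
We also have $\underline LLf=L\partial_tf-(x^i/r)L\partial_if$. Hence
$$|\underline Lg_-|\lesssim\int\big(r^{-3/2}W_5^2+G_5^2\big)r\,d\theta.\tag{28}$$

Follow each line $r-t=s$ with $|s|>\ell$ forward to time $t_2$, using (27). These lines avoid $\Sigma$. Follow each line $r+t=s$ backward to time $t_1$, using (27) outside $\Sigma$ and (28) inside. In both cases $r$ increases along the path. For $m_+$ on $|s|\le\ell$, use the $L^\infty$ bound.

Now integrate in $s$. The endpoint values contribute $O(\mathcal E)$, so
$$\|m_\pm\|_{L^1}\lesssim\mathcal E+\mathcal A+\mathcal E^{1/2}\mathcal D+\iint_\Sigma G_5^2 .$$
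By (25), this proves (26).

Next apply (21) on $I$ with the weights
$$h=\int_{-\infty}^{r-t}m_+(s)\,ds\qquad\text{and}\qquad h=\int_{-\infty}^{r+t}m_-(s)\,ds .$$
For these weights $dh(J)$ equals $-m_+\xi(J)$ and $m_-\underline\xi(J)$, respectively. By (18), (22) and (26),
$$\iint\big(m_+(r-t)\,G_6^2+m_-(r+t)\,\underline G_6^2\big)\lesssim\mathcal E(\epsilon_1^2+\mathcal B).$$
The left side controls the part of $\mathcal B$ where $r\ge2$.

Where $r\le2$, we use $\mathcal N\lesssim W_3W_6$. By (24) and (25), this part of $\mathcal B$ is $O(\mathcal A\mathcal E)=O(\mathcal E^2)$. Using (22) again,
$$\mathcal B\lesssim\mathcal E(\epsilon_1^2+\mathcal B)\le\epsilon_*^2(\epsilon_1^2+\mathcal B).$$
Hence $\mathcal B\lesssim\epsilon_1^2$, and (22) gives $\mathcal E\lesssim\epsilon_1^2$. This proves (11), and with it global existence and (6).

### 2.7 Decay in time

Now let $\sigma=1/R$. For $r\ge t/4$, (7) follows from (6). In the interior we argue in the manner of Klainerman and Sideris [11].

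Since $\partial(S-1)w=S\partial w$, we have $\|S\partial w\|_{L^2}\lesssim R\epsilon_1$. In $r\le t/2$, the identity
$$\partial_t\partial w=t^{-1}(S\partial w-x\cdot\nabla\partial w)$$
gives, with the Hilbert–Schmidt norm on Hessians,
$$|\partial^2w|\lesssim|\nabla^2w|+t^{-1}|S\partial w|,\qquad|\partial_t^2w|\le\tfrac14|\nabla^2w|+Ct^{-1}|S\partial w| .$$
In this region $u=w$, so $|\Box w|\lesssim\epsilon_1^2|\partial^2w|$. Hence
$$|\Delta w|\le\tfrac12|\nabla^2w|+Ct^{-1}|S\partial w| .$$

Let $\zeta=\zeta(r/t)$ be a smooth cutoff, equal to $1$ for $r\le t/4$ and to $0$ for $r\ge t/2$. The $L^2$ div–curl identity for $\zeta\nabla w$ gives
$$\|\zeta\nabla^2w\|_{L^2}\le\|\zeta\Delta w\|_{L^2}+Ct^{-1}\|\nabla w\|_{L^2}.$$
Put $y=\zeta\partial w$ and $\vartheta=R/t\le1$. The last three displays give $\|\nabla y\|_{L^2}\lesssim\epsilon_1\vartheta$, and (6) gives $\|y\|_{H^2}\lesssim\epsilon_1$. Splitting $\hat y$ at the frequencies $\vartheta$ and $1/\vartheta$, we obtain
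$$\|y\|_{L^\infty}\lesssim\vartheta\|y\|_{H^2}+|\log\vartheta|^{1/2}\|\nabla y\|_{L^2}\lesssim\epsilon_1\vartheta^{1/2}.$$
This proves (7) and completes the proof of Theorem 5. ∎

## 3. Passing between the gas and the membrane

From now on, $T$ denotes the time variable of the membrane. Where $1+\phi_t>0$, define the *transform* $u$ of $\phi$ by
$$T=t+\phi(t,x),\qquad u(T,x)=\phi(t,x).$$
The inverse is $t=T-u(T,x)$, which is defined where $u_T<1$. The chain rule gives
$$\begin{gathered}(1+\phi_t)(1-u_T)=1,\qquad\partial\phi=\frac{\partial u}{1-u_T},\\ \rho=H(q)(1-u_T),\qquad\rho\nabla\phi=H(q)\nabla u.\end{gathered}\tag{29}$$
The derivative $\partial_t$ becomes $(1-u_T)^{-1}\partial_T$. The gradient at fixed $t$ becomes $\nabla+(1-u_T)^{-1}\nabla u\,\partial_T$. Therefore
$$(1-u_T)\big[\partial_t\rho+\nabla\cdot(\rho\nabla\phi)-\operatorname{Div}V(u)\big]=(1+q)\,\partial_TH(q)+\tfrac12H(q)\,\partial_Tq=0 .$$
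So $\phi$ solves (1) if and only if $u$ solves (4).

In this section $Z$ denotes only translations and $\Omega$.

**Lemma 8.** Let $\Psi(t,s,\theta)$ be smooth for $|t|\le8$ and supported in $|s|\le9$. Suppose that, for each $\theta$, it solves the one-dimensional version of (1). Suppose also that
$$\|\Psi\|_{C^{12}}\le\lambda\le M,\qquad|\Psi|\le2,\qquad1+\Psi_t\ge1/M,\qquad1+2\Psi_t+\Psi_s^2\ge1/M .$$
Put $\Phi=\Psi(t,r-R,\theta)$. Let $f,g\in C_c^\infty(\mathbb R^2)$ and
$$\epsilon_2=\|f\|_{\mathcal H^{10}}+\|g\|_{\mathcal H^9}+\lambda R^{-1/2}.$$
If $\epsilon_2$ and $1/R$ are small in terms of $M$, then the solution $\phi$ of (1) with data $(\Phi+f,\Phi_t+g)$ at $t=0$ exists for $|t|\le8$, and
$$|\phi-\Phi|+|\partial(\phi-\Phi)|\lesssim\epsilon_2 .$$
The transforms $u$ of $\phi$ and $u^0$ of $\Phi$ are defined for $|T|\le5$. For these $T$,
$$\sum_{|a|\le7}\|Z^a(u-u^0)(T)\|_{L^2}\lesssim\epsilon_2.\tag{30}$$

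*Proof.* Write (1) as $g^{\alpha\beta}(\partial\phi)\partial_\alpha\partial_\beta\phi=0$, where
$$g^{00}=-1,\qquad g^{0i}=-\partial_i\phi,\qquad g^{ij}=c^2\delta_{ij}-\partial_i\phi\,\partial_j\phi .$$
These coefficients are polynomials in $\partial\phi$.

Since $\Psi$ solves the one-dimensional equation, every term that remains in $g^{\alpha\beta}(\partial\Phi)\partial_\alpha\partial_\beta\Phi$ carries a factor $1/r$. This residual and its $Z$-derivatives up to order $9$ are therefore $O(\lambda/R)$. They are supported in an annulus of area $O(R)$, so their $L^2$ norms are $O(\lambda R^{-1/2})$.

The difference $\psi=\phi-\Phi$ solves
$$g^{\alpha\beta}(\partial\phi)\partial_\alpha\partial_\beta\psi=-\big(g^{\alpha\beta}(\partial\phi)-g^{\alpha\beta}(\partial\Phi)\big)\partial_\alpha\partial_\beta\Phi-g^{\alpha\beta}(\partial\Phi)\partial_\alpha\partial_\beta\Phi .$$
For $z=Z^a\psi$ with $|a|\le9$, use the usual energy
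$$\int\big((z_t+\nabla\phi\cdot\nabla z)^2+c^2|\nabla z|^2+z^2\big)dx .$$
The $Z$-derivatives of $\Phi$ are bounded pointwise, uniformly in $R$. In each product, every factor involving $\psi$, except one of highest order, is bounded by $H^2\subset L^\infty$. Gronwall's inequality on the fixed interval $|t|\le8$ and a continuity argument give existence and
$$\sum_{|a|\le10}\|Z^a\psi(t)\|_{L^2}+\sum_{|a|\le8}\|Z^a\psi(t)\|_{L^\infty}\lesssim\epsilon_2 .$$

Let $\phi^\nu=\Phi+\nu\psi$ for $0\le\nu\le1$. Then $|\phi^\nu|\le3$ and $1+\phi^\nu_t\ge1/(2M)$. So the transform $u^\nu$ of $\phi^\nu$ is defined for $|T|\le5$. At corresponding points,
$$\partial_\nu u^\nu=\frac{\psi}{1+\phi_t^\nu}.$$
A field $Z$ in the variables $(T,x)$ corresponds to $Z-(1+\phi^\nu_t)^{-1}(Z\phi^\nu)\partial_t$ in the variables $(t,x)$. Hence, for $|a|\le7$,
$$|Z^a(u-u^0)(T,x)|\lesssim\sum_{|b|\le7}\sup_{|t|\le8}|Z^b\psi(t,x)| .$$
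Sobolev's inequality in $t$ now gives (30). ∎

## 4. Proofs of Theorems 4 and 1

**Proof of Theorem 4.** We may assume that $f$ and $g$ have compact support. Indeed, a radial cutoff at a large radius increases their norms by at most a fixed factor. The resulting solutions have uniformly bounded propagation speeds, so they stabilize on compact sets as the cutoff radius tends to infinity.

The function $\Psi=F(s-t,\theta)$ solves the one-dimensional equation, with
$$1+\Psi_t=1-F_s,\qquad 1+2\Psi_t+\Psi_s^2=(1-F_s)^2 .$$
Also $|F|\le2$, because $F_s<1$ and $F$ vanishes at $s=\pm1$. Apply Lemma 8, with a larger $M$ and with time shifted by $R$.

The transform of $F(r-t,\theta)$ is $u^0=U(r-T,\theta)$, where
$$U\big(s-F(s,\theta),\theta\big)=F(s,\theta).$$
The profile $U$ is supported in $|s|\le1$ and satisfies
$$\|U\|_{C^8}\lesssim\lambda,\qquad1+U_s=\frac1{1-F_s}\ge\frac1{1+M}.$$

Let $\bar u=(R/r)^{1/2}U(r-T,\theta)$. At $T=R$, the difference $u^0-\bar u$ and its derivatives are $O(\lambda/R)$ on an annulus of area $O(R)$. With (30), this gives $\|\partial(u-\bar u)(R)\|_{\mathcal H^6}\lesssim\epsilon_2$. By Theorem 5, $u$ extends to all $T\ge R$, with $\epsilon_1\lesssim\epsilon_2$.

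For $T\ge R$ we have $0<(R/r)^{1/2}\le1+C/R$ on the support of $\bar u$. Therefore
$$1-u_T=1+(R/r)^{1/2}U_s+O(\epsilon_2)\ge\frac1{2(1+M)} .$$
So $T\mapsto T-u(T,x)$ is a diffeomorphism from $[R-5,\infty)$ onto an interval containing $[R,\infty)$. The inverse transform extends $\phi$ to all $t\ge R$. The bounds on $\rho$ and $\partial\phi$ follow from (29). ∎

**Proof of Theorem 1.** Let $R=1/\delta$, and replace $\phi(t,x)$ by $R\,\phi(t/R,x/R)$. This gives the data of Theorem 4 with $f=0$ and $g=P(r-R,\theta)$. Thus
$$\epsilon_2\lesssim\mu R^{1/2}+\lambda R^{-1/2},$$
and the solution is global.

By finite propagation speed, the data of $u$ at $T=R$ are supported in $r\le3R$. So (7) applies, and
$$|\partial u|\lesssim(\lambda+\epsilon_2)(R/T)^{1/2}.$$
The function $w=u-\bar u$ vanishes for $r\ge T+2R$. Integrating (6) in $r$ gives $|u|\lesssim\lambda+\epsilon_2T^{1/2}$.

Finally $T\simeq t$, since $dt/dT\simeq1$ and $|t-T|\le3$ at $T=R$. Points with $t\ge R$ and $T\le R$ are covered by Lemma 8. Using (29) and undoing the scaling gives the stated bounds. ∎

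## 5. Proof of Theorem 2

Constants now depend on $\phi_0$ and $\phi_1$, but not on $K$. Rescale by $R=1/\delta\ge K^4$ and move the initial time to $0$. Suppose, for a contradiction, that there is a smooth solution $\phi$ on $[0,2R]\times\mathbb R^2$. Put
$$m=\tfrac12\max(\phi_1+\partial_s\phi_0)>0 .$$

**Step 1: the incoming pulse separates.** Let $\Psi$ solve the one-dimensional equation with data $\lambda(\phi_0,\phi_1)$, with $\theta$ as a parameter. For small $\lambda$, it exists for $|t|\le8$ and is supported in $|s|\le1+|t|$. In $C^{12}$ it differs by $O(\lambda^2)$ from the solution of the linear wave equation with the same data.

Put $v=\Psi_s$ and $c=(1+2\Psi_t+v^2)^{1/2}$. The equation gives $c_t+vc_s=cv_s$, and the definition of $c$ gives $v_t+vv_s=cc_s$. Subtracting,
$$\big(\partial_t+(v+c)\partial_s\big)(v-c)=0 .$$
Since $v+c=1+O(\lambda)$, the characteristic through any point with $3\le t\le8$ and $s\le1$ starts in $s<-1$. At such a point $v-c=-1$, and hence $\Psi_t=\Psi_s$.

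Apply Lemma 8 with $f=g=0$. By uniqueness, its solution agrees with $\phi$ for $0\le t\le8$. By (29),
$$\partial_Tu^0=\partial_ru^0\qquad\text{at }T=4,\ r\le R+1.\tag{31}$$

Let $\zeta(y)$ be a smooth cutoff, equal to $1$ for $y\le4$ and to $0$ for $y\ge5$. Set
$$\tilde U(y,\theta)=\zeta(y)\,u^0\big|_{T=4,\ r=R-4+y}.$$
Then $\tilde U$ is supported in $|y|\le5$, and $\|\tilde U\|_{C^8}\lesssim\lambda$. By d'Alembert's formula,
$$\partial_y\tilde U=\tfrac\lambda2(\phi_1+\partial_s\phi_0)(y,\theta)+O(\lambda^2)\qquad(|y|\le1).\tag{32}$$

**Step 2: the pulse focuses.** Reverse time by setting $t'=R-T$. Put
$$R'=(\lambda m/3)^2R,\qquad U=\frac{3\tilde U}{\lambda m},$$
$$\bar u=(R'/r)^{1/2}U(r-t',\theta)=(R/r)^{1/2}\tilde U(r-t',\theta).$$
Then $\|U\|_{C^8}\lesssim1$. For large $K$, we have $(Km/3)^2\le R'\le R-4$.

At $T=4$, with $\zeta=\zeta(r-R+4)$, prescribe the membrane data
$$\tilde u=\zeta u,\qquad\partial_T\tilde u=\zeta\,\partial_Tu+\zeta'u^0 .$$
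These agree with the data of $u$ for $r\le R$. By (30) and (31), at $T=4$,
$$\|\partial(\tilde u-\bar u)\|_{\mathcal H^6}\lesssim\lambda R^{-1/2}.$$

Apply Theorem 5 in the variable $t'$, with $R'$ in place of $R$ and with $t_0=R-4$. Here $\epsilon_1\lesssim1/K$. We obtain a smooth solution $\tilde u$ of (4) for $T\le R-R'$, with
$$|\partial(\tilde u-\bar u)|\lesssim1/K .$$
By (32), at $T=R-R'$ there is a point with $|r-R'|\le1$ at which
$$\tilde u_T=3+O(1/K)>1 .$$

This point lies in the truncated cone
$$\mathcal C=\{4\le T\le R-R',\ r+T\le R+4\}.$$
On the base of $\mathcal C$ we have $\tilde u_T=O(\lambda)$. Let $T_*\in(4,R-R')$ be the first time at which $\tilde u_T=1$ somewhere in $\mathcal C$.

**Step 3: contradiction.** On $\mathcal C\cap\{T\le T_*\}$, the function $t=T-\tilde u$ is nondecreasing in $T$. Integrating the bound on $\partial(\tilde u-\bar u)$ from $T=4$ gives $|\tilde u|\lesssim1+R/K$. Hence $3\le t\le3R/2$ on this set.

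We claim that
$$\phi\big(T-\tilde u(T,x),x\big)=\tilde u(T,x)\qquad\text{on }\mathcal C\cap\{T<T_*\}.\tag{33}$$
This holds, together with its first derivatives, on the base of $\mathcal C$. Suppose it holds up to a time $T_1<T_*$. On the compact disc $\mathcal C\cap\{T=T_1\}$ we then have $1+\phi_t=(1-\tilde u_T)^{-1}>0$.

By the implicit function theorem, $\phi$ has a transform near this disc. That transform solves (4) and has the same Cauchy data on the disc as $\tilde u$. Since the propagation speed is at most $1$, the two solutions agree in $\mathcal C$ slightly beyond $T_1$. By continuity, (33) follows.

Differentiating (33) in $T$ gives
$$(1+\phi_t)(1-\tilde u_T)=1 .$$
At the point where $\tilde u_T$ first reaches $1$, it follows that $\phi_t\to\infty$ as $T\uparrow T_*$. By (29), also $\rho\to0$. This happens inside a compact subset of $[0,2R]\times\mathbb R^2$, which contradicts the smoothness of $\phi$. ∎
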